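\documentclass[reqno]{amsart}

\usepackage[a4paper,margin=1.25in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\numberwithin{question}{section}
\numberwithin{equation}{section}

\begin{document}

\title{Free quotients are not determined by finite quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n \geq 3$ we construct two finitely presented, residually finite groups with isomorphic profinite completions, one of which maps onto the free group $F_n$ while the other does not map onto $F_3$. We also construct a limit group having the same profinite completion as a finitely presented, residually finite group that is not residually free. Thus the corank, residual freeness, and being a limit group all fail to be profinite invariants.
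\end{abstract}

\maketitle

\noindent The finite quotients of a finitely generated group determine its abelian quotients and, in particular, its free abelian quotients. It is much less clear what they know about its \emph{free} quotients. There is one strong positive result: Lackenby \cite{Lac} proved that the profinite completion of a finitely presented group determines whether some subgroup of finite index maps onto a non-abelian free group.

Two basic questions remain when one may not pass to a subgroup. The first concerns the size of the free quotients: is the \emph{corank}, the largest rank of a free quotient, a profinite invariant? The second concerns their abundance: must a finitely generated, residually finite group with the same finite quotients as a \emph{limit group} be a limit group, or at least residually free? The second question lies behind the results of Wilton \cite{Wil18, Wil21} and Fruchter \& Morales \cite{FM}, which establish the profinite rigidity of free groups, surface groups and their direct products among groups assumed to be (fully) residually free. To our knowledge, neither question has been answered before.

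We will answer both negatively, by adapting the device with which Nyberg-Brodda \cite{NB} recently produced non-isomorphic free-by-cyclic groups with the same finite quotients. For each $n \geq 2$ we define two families $G_{p,q}$ and $H_{p,q}$ of torsion-free two-relator groups, suppressing $n$ from the notation. Write $\|q\|$ for the distance from $q$ to the nearest multiple of $p$.

\begin{theorem*}
Let $n, p \geq 2$ and let $q$ be an integer coprime to $p$.
\begin{enumerate}[label=\normalfont(\Roman*)]
\item The groups $G_{p,q}$ and $G_{p,1}$ are residually finite, have isomorphic profinite completions, and have isomorphic subgroups of index $p$. The same holds for $H_{p,q}$ and $H_{p,1}$.
\item Both $G_{p,1}$ and $H_{p,1}$ map onto $F_n$, and $G_{p,1}$ is a limit group.
\item If $\|q\| \geq 2$, then $H_{p,q}$ has corank $2$. If $\|q\| \geq 25$, then $G_{p,q}$ has corank $3$ and is not residually free.
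\end{enumerate}
\end{theorem*}

The pair $H_{5,1}$, $H_{5,2}$ shows that mapping onto $F_n$ is not a profinite property for any $n \geq 3$, and that the coranks of groups with the same finite quotients can differ by arbitrarily much. The pair $G_{51,1}$, $G_{51,25}$ answers the second question. For $n=2$ these are the groups
\[
\langle\, a,b,c,d,w,y \mid [[a,b],w] = 1, \; [a,b]^q w^{51} = y^{51}[c,d] \,\rangle, \qquad q \in \{1, 25\}.
\]
The first is a limit group, whereas every homomorphism from the second to a free group kills the non-trivial element $[a,b]$. By part (I) the second group is virtually a limit group, so the failure is not caused by any lack of linearity or of finiteness properties.

The three parts of the Theorem use different tools: characters of finite groups for (I), towers for (II), and equations in free groups for (III). We sketch each argument in \S\ref{Subsec:itinerary}.

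\section{Background and itinerary}\label{Sec:background}

\subsection{Profinite properties}

Two finitely generated groups have the same finite quotients if and only if their profinite completions are isomorphic \cite{DFPR}. The \emph{genus} of a finitely generated, residually finite group consists of the finitely generated, residually finite groups with the same profinite completion. A property or an invariant is called \emph{profinite} if it is constant on every genus. The first Betti number is profinite. Among the properties known not to be are being residually-$p$ (Lubotzky \cite{Lub}), the vanishing of stable commutator length (Fournier-Facio \cite{FF}), co-Hopficity (Baik \& Jang \cite{BJ}), and linearity (Jang \cite{Jan}).

Our source of groups in the same genus is the fact that there are more units modulo $p$ than in $\Z$. This was exploited by Baumslag \cite{Bau} for metacyclic groups, by Hempel \cite{Hem} for Seifert fibre spaces, and by Wilkes \cite{Wilkes} for graph manifolds. The version we use is that of Nyberg-Brodda \cite{NB}. There, a residue $q$ modulo $p$ is built into a vertex group of a graph of groups, by relations of the form $a^p h^q = 1$. In a finite quotient one changes $q$ by raising $h$ to an invertible power and correcting $a$ by a power of $h$, while the rest of the graph of groups is left alone. In the discrete group the edge groups prevent any such change.

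\subsection{Free quotients and limit groups}\label{Subsec:free-background}

A group is \emph{residually free} if every non-trivial element survives in some free quotient. A finitely generated group is a \emph{limit group} if every finite subset maps injectively to some free quotient. The non-abelian limit groups are the finitely generated groups with the same universal theory as $F_2$ \cite{Rem}, so our Theorem also shows that having this universal theory is not a profinite property.

Wilton \cite{Wil18, Wil21} proved that a limit group in the genus of a free or surface group is isomorphic to that group. If being a limit group were profinite, this would answer Remeslennikov's question on the genus of a free group. In the same way, if residual freeness were profinite among finitely presented groups, then the work of Fruchter \& Morales \cite{FM} would prove Bridson's conjecture that direct products of free groups are profinitely rigid among such groups. Our examples rule out these general principles, but say nothing about the genus of those particular groups. In the positive direction, Jaikin-Zapirain \cite{JZ} proved that groups in the genus of a free or surface group are residually-$p$ for all primes $p$; as is explained in \cite{FM}, his method does not extend directly to other limit groups. Jaikin-Zapirain, Souza \& Zalesskii \cite{JSZ} recently showed that profinite completions detect free products within a class of limit groups. Finally, Coulbois \& Khelif \cite{CK} found an equation over a free group which is soluble in every finite quotient but not in the group itself. This is close in spirit to what happens below, although it does not produce two groups in one genus.

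We write $[x,y] = xyx^{-1}y^{-1}$, count the trivial group as cyclic, and call an element \emph{indivisible} if it is non-trivial and not a proper power. We will use the following classical facts about a free group $F$.
\begin{enumerate}[label=(F\arabic*)]
\item Every non-trivial element is a power of an indivisible element, which generates its centralizer. This centralizer is malnormal, and no non-trivial element is conjugate to its inverse.
\item A non-trivial commutator is indivisible (Sch\"utzenberger \cite{Sch}).
\item If $a^k = b^l c^m$ with $|k|, |l|, |m| \geq 2$, then $a$, $b$, $c$ lie in a common cyclic subgroup (Lyndon \& Sch\"utzenberger \cite{LS}).
\item The lower central series $\gamma_k(F)$ has trivial intersection and torsion-free factors, and the commutator induces an isomorphism $\bigwedge^2 F^{\mathrm{ab}} \cong \gamma_2(F)/\gamma_3(F)$.
\end{enumerate}

\subsection{The groups $G_{p,q}$ and $H_{p,q}$}\label{Subsec:the-groups}

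Let $F_n$ be free on $x_1, \dots, x_n$. We say that $(\alpha, \beta)$ is a \emph{test pair} in $F_n$ if, for every homomorphism $f$ from $F_n$ to a free group, $f(\alpha)$ and $f(\beta)$ commute only when $f(F_n)$ is cyclic. For $n = 2$ one may take $(x_1, x_2)$. Test pairs exist for all $n \geq 2$ by Lemma~\ref{Lem:test-pairs}, whose proof concerns only free groups. We fix one from now on. Note that $\alpha$ and $\beta$ do not commute.

Let $E$ be a second finitely generated free group, and let $u \in F_n$ and $v \in E$ be non-trivial. For $p \geq 2$ and $q \in \Z$ put
\begin{equation}\label{Eq:Gamma}
\Gamma_{p,q}(u,v) = \langle\, F_n, \, E, \, w \mid [u,w] = 1, \; u^q w^p = v \,\rangle .
\end{equation}
If $M \cong \Z^2$ denotes the free abelian group on $u$ and $w$, then
\begin{equation}\label{Eq:splitting}
\Gamma_{p,q}(u,v) = F_n \ast_{\langle u \rangle} M \ast_{\langle v \rangle} E ,
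\end{equation}
where $v$ is identified with $u^q w^p \in M$. In particular $F_n$, $M$ and $E$ embed, and the group is torsion-free. The elements $u$ and $v$ form a basis of the subgroup $\langle u, w^p \rangle$, which has index $p$ in $M$. The groups of the Theorem are
\begin{alignat*}{2}
G_{p,q} &= \Gamma_{p,q}\big([\alpha,\beta], \; y^p[c,d]\big), &\qquad &\text{with $E$ free on $y,c,d$}, \\
H_{p,q} &= \Gamma_{p,q}\big(\alpha^p\beta^p, \; y^p z^p\big), &\qquad &\text{with $E$ free on $y,z$}.
\end{alignat*}
In either family, $u$ and $v$ will always denote the two displayed words.

\subsection{Itinerary}\label{Subsec:itinerary}

One section is devoted to each part of the Theorem, and none of the three relies on the conclusions of another.
\begin{enumerate}[label=(\Roman*)]
\item In \S\ref{Sec:finite} we change the residue $q$ inside an arbitrary finite quotient by the substitution of \cite{NB}. In \cite{NB} the element being rescaled is central in a non-abelian vertex group, which cannot happen in a limit group. We rescale the word $v$ instead. This is possible because the number of ways to write an element of a finite group as a value of $v$ is invariant under the Galois group.
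\item In \S\ref{Sec:many} we observe that for $q=1$ the word $v$ can be folded onto the word $u$. This gives a retraction onto $F_n$, and it embeds $G_{p,1}$ in a tower of height two.
\item In \S\ref{Sec:few} we study a homomorphism to a free group which is non-cyclic on $F_n$. It sends $u$ to an indivisible element $g$, and hence sends $v$ to $g^m$ with $m \equiv q \pmod p$. On the other hand, $g^m$ can be a value of the word $v$ only if $m$ is close to a multiple of $p$. This is an inequality, and it is not preserved when $q$ is multiplied by a unit modulo $p$.
\end{enumerate}

Two natural problems are left open. Mapping onto $F_1 = \Z$ is a profinite property, and by the Theorem mapping onto $F_n$ is not when $n \geq 3$. We have not been able to decide the remaining case.

\begin{question}
Is mapping onto $F_2$ a profinite property?
\end{question}

No group of the form \eqref{Eq:Gamma} with $F_n$ and $E$ non-abelian can help here, since killing $M$ leaves a free product of two groups with infinite abelianization. Next, the subgroup $M \cong \Z^2$ is essential to our construction, so we ask:

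\begin{question}
Is every group in the genus of a hyperbolic limit group a limit group?
\end{question}

\section{The groups have the same finite quotients}\label{Sec:finite}

\noindent Throughout this section $\Gamma_q$ denotes either $G_{p,q}$ or $H_{p,q}$, with the family and the integers $n, p$ fixed. Our aim is part (I) of the Theorem, in the following form.

\begin{proposition}\label{Prop:finite}
Let $q$ and $r$ be coprime to $p$. Then $\Gamma_q$ and $\Gamma_r$ have the same finite quotients. They are residually finite, and have isomorphic normal subgroups of index $p$.
\end{proposition}

\subsection{Rescaling the word $v$}

For the commutator word, the following lemma goes back to Burnside and Honda \cite{Hon}; see also Lenstra \cite{Len}. We use the same character argument, followed by the usual inversion over the lattice of subgroups.

\begin{lemma}\label{Lem:rescale}
Let $Q$ be a finite group, let $t$ be coprime to $|Q|$, and let $\rho \colon E \to Q$ be a homomorphism. Then there is a homomorphism $\rho' \colon E \to Q$ with $\rho'(E) = \rho(E)$ and $\rho'(v) = \rho(v)^t$.
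\end{lemma}
\begin{proof}
For a subgroup $P \leq Q$ and an element $x \in Q$, let $N_P(x)$ be the number of homomorphisms $E \to P$ sending $v$ to $x$. Let $N^*_P(x)$ be the number of those which are surjective. We first show that
\begin{equation}\label{Eq:galois}
N_P(x) = N_P(x^t).
\end{equation}
Since $x$ and $x^t$ generate the same subgroup, both sides vanish unless $x \in P$, which we now assume.

Consider the central elements $S = \sum_{y \in P} y^p$ and $K = \sum_{c,d \in P} [c,d]$ of $\C[P]$. The element $\Theta = \sum_{g \in P} N_P(g)\, g$ equals $SK$ if $v = y^p[c,d]$, and equals $S^2$ if $v = y^pz^p$. In an irreducible representation with character $\chi$, Schur's lemma and the orthogonality relations show that $S$ and $K$ act by the scalars
\[
\frac{1}{\chi(1)} \sum_{y \in P} \chi(y^p) \qquad \text{and} \qquad \Big( \frac{|P|}{\chi(1)} \Big)^2 .
\]
For $k$ coprime to $|P|$, let $\sigma_k$ be the automorphism of $\Q(e^{2\pi i/|P|})$ raising $e^{2\pi i/|P|}$ to the power $k$, so that $\sigma_k(\chi(g)) = \chi(g^k)$. As $y \mapsto y^k$ permutes $P$, the first scalar is fixed by every $\sigma_k$, and is therefore rational. Hence $\Theta$ acts by a rational scalar $\theta_\chi$. Fourier inversion gives
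\[
N_P(x) = \frac{1}{|P|} \sum_\chi \theta_\chi \, \chi(1) \, \chi(x^{-1}).
\]
The automorphism $\sigma_t$ fixes the integer on the left and turns the right-hand side into $N_P(x^t)$. This proves \eqref{Eq:galois}.

Now $N_P = \sum_{P' \leq P} N^*_{P'}$, so \eqref{Eq:galois} and induction on $|P|$ give $N^*_P(x) = N^*_P(x^t)$. For $P = \rho(E)$ and $x = \rho(v)$ the left-hand side is positive, and hence so is the right-hand side.
\end{proof}

\subsection{Proof of Proposition~\ref{Prop:finite}}

Let $\pi \colon \Gamma_r \to Q$ be a surjection onto a finite group, and write $\bar{g} = \pi(g)$. Every unit modulo $p$ lifts to a unit modulo $p|Q|$, so there are integers $t$ and $\gamma$ with
\[
rt = q + p\gamma \qquad \text{and} \qquad \gcd(t, |Q|) = 1.
\]
Apply Lemma~\ref{Lem:rescale} to $\pi|_E$ to obtain $\rho' \colon E \to Q$ with $\rho'(E) = \pi(E)$ and $\rho'(v) = \bar{v}^{\,t}$. Define $\pi'$ on the generators of $\Gamma_q$ by
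\[
\pi'|_{F_n} = \pi|_{F_n}, \qquad \pi'(w) = \bar{w}^{\,t}\, \bar{u}^{\,\gamma}, \qquad \pi'|_E = \rho'.
\]
As $\bar{u}$ and $\bar{w}$ commute, the relation $[u,w] = 1$ is respected. So is the second relation of $\Gamma_q$, because
\[
\bar{u}^{\,q} \big(\bar{w}^{\,t}\bar{u}^{\,\gamma}\big)^p = \bar{u}^{\,q + p\gamma}\, \bar{w}^{\,pt} = \big(\bar{u}^{\,r}\bar{w}^{\,p}\big)^t = \bar{v}^{\,t} = \rho'(v).
\]
Thus $\pi' \colon \Gamma_q \to Q$ is a homomorphism. Its image contains $\pi(F_n)$ and $\pi(E)$. It therefore contains $\bar{u}$, hence $\bar{w}^{\,t}$, and hence $\bar{w}$, since $t$ is coprime to $|Q|$. So $\pi'$ is onto. By the symmetry between $q$ and $r$, the two groups have the same finite quotients.

\medskip

We next check that $\Gamma_q$ is residually finite. A non-trivial element $g$ is represented by a reduced word for the tree of groups \eqref{Eq:splitting}; see \cite[\S I.5.2]{Serre}. That the word is reduced amounts to finitely many conditions $x \notin C$, where $x$ lies in a vertex group and $C$ is either trivial or an adjacent edge group. Choose $e \geq 1$ so that the conditions concerning $M$ remain true in $M/M^e$. Cyclic subgroups of free groups are separable, so there are finite quotients $A$ of $F_n$ and $B$ of $E$ in which the other conditions remain true. By also separating $u, \dots, u^{e-1}$ from $\langle u^e \rangle$, and likewise for $v$, we arrange that the order $i$ of $u$ in $A$ and the order $j$ of $v$ in $B$ are multiples of $e$.

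The group $\overline{M} = M / \langle u^i, v^j \rangle$ is finite and maps onto $M/M^e$. Since $u$ and $v$ are independent in $M$, they have orders exactly $i$ and $j$ in $\overline{M}$. We thus have a homomorphism
\[
\Gamma_q \longrightarrow A \ast_{\Z/i\Z} \overline{M} \ast_{\Z/j\Z} B
\]
which sends our word to a reduced word, so that $g$ survives. The target is virtually free, and hence $g$ survives in a finite quotient.

\medskip

Finally, let $N$ be the kernel of the homomorphism $\Gamma_q \to \Z/p\Z$ which sends $w$ to $1$ and kills $F_n$ and $E$. Let $N$ act on the Bass--Serre tree of \eqref{Eq:splitting}. As $M$ maps onto $\Z/p\Z$, the vertices of type $M$ form a single $N$-orbit, with stabilizer $N \cap M = \langle u \rangle \times \langle v \rangle$. The other vertex groups and the edge groups lie in $N$, so each gives $p$ orbits, represented by the translates under $1, w, \dots, w^{p-1}$. The quotient graph is therefore a star with $2p$ edges. Since $w$ commutes with $u$ and $v$, the group $N$ is obtained from $\langle u \rangle \times \langle v \rangle$ by amalgamating $p$ copies of $F_n$ along $u$ and $p$ copies of $E$ along $v$. This description does not involve $q$, and the proof is complete. \qed

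\section{The untwisted groups have many free quotients}\label{Sec:many}

\noindent We now take $q = 1$ and prove part (II) of the Theorem.

\begin{proposition}\label{Prop:many}
For all $n, p \geq 2$, the groups $G_{p,1}$ and $H_{p,1}$ retract onto $F_n$, and $G_{p,1}$ is a limit group.
\end{proposition}

We need the following special case of the theorem that the fundamental groups of $\omega$-residually free towers are limit groups. It is due to Kharlampovich \& Myasnikov \cite{KM} and Sela \cite{Sela}; for the topological formulation see \cite{BTW}.

\begin{theorem}\label{Thm:towers}
Let $X_0$ be a finite wedge of circles. Suppose that each space $X_{i+1}$ is obtained from $X_i$ in one of the following two ways.
\begin{enumerate}[label=\normalfont(\alph*)]
\item A coordinate circle of a $2$-torus is glued to a loop which generates a maximal abelian subgroup of $\pi_1 X_i$.
\item Each boundary component of a compact connected surface $\Sigma$, with $\partial\Sigma \neq \emptyset$ and $\chi(\Sigma) \leq -2$, is glued to a homotopically non-trivial loop in $X_i$, in such a way that there is a retraction $X_{i+1} \to X_i$ under which $\pi_1 \Sigma$ has non-abelian image.
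\end{enumerate}
Then every $\pi_1 X_i$ is a limit group.
\end{theorem}

\begin{proof}[Proof of Proposition~\ref{Prop:many}]
A retraction $G_{p,1} \to F_n$ is given by $w, y \mapsto 1$, $c \mapsto \alpha$ and $d \mapsto \beta$. A retraction $H_{p,1} \to F_n$ is given by $w \mapsto 1$, $y \mapsto \alpha$ and $z \mapsto \beta$. In both cases the relation $uw^p = v$ becomes $u = u$.

Now consider $G_{p,1}$, so that $u = [\alpha,\beta]$. The elements $w$ and $y$ have infinite order, and so $G_{p,1}$ embeds in the HNN extension $T = \langle G_{p,1}, s \mid sws^{-1} = y \rangle$. Eliminating $y$ gives
\begin{equation}\label{Eq:tower}
T = \langle\, F_n, w, c, d, s \mid [u,w] = 1, \; uw^p = (s w^p s^{-1})\,[c,d] \,\rangle .
\end{equation}
Finitely generated subgroups of limit groups are limit groups, so it suffices to realize $T$ as in Theorem~\ref{Thm:towers}.

Let $X_0$ be a wedge of $n$ circles. By (F1) and (F2), $\langle u \rangle$ is a maximal abelian subgroup of $F_n$. Hence move (a) produces a space $X_1$ with $\pi_1 X_1 = \langle F_n, w \mid [u,w] = 1 \rangle$. Let $\Sigma$ be the torus with two boundary components. Then $\chi(\Sigma) = -2$ and
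\[
\pi_1 \Sigma = \langle\, b_1, b_2, c, d \mid b_1 = b_2[c,d] \,\rangle,
\]
where $b_1$ and $b_2$ represent the boundary. Glue these two curves to the non-trivial loops $uw^p$ and $w^p$ respectively. The resulting space $X_2$ is built from $X_1$ by adding three $1$-cells $c,d,s$ and one $2$-cell, and its fundamental group has the presentation \eqref{Eq:tower}. Map the $1$-cells to $X_1$ by
\[
s \mapsto 1, \qquad c \mapsto \alpha, \qquad d \mapsto \beta .
\]
Since $uw^p = w^p[\alpha,\beta]$ in $\pi_1 X_1$, this extends over the $2$-cell to a retraction $X_2 \to X_1$. The image of $\pi_1\Sigma$ contains $\alpha$ and $\beta$, so it is non-abelian. Thus $X_2$ arises from move (b), and $T$ is a limit group.
\end{proof}

\section{The twisted groups have few free quotients}\label{Sec:few}

\noindent It remains to prove part (III) of the Theorem, which is the heart of the matter.

\begin{proposition}\label{Prop:few}
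Let $n, p \geq 2$ and $q \in \Z$.
\begin{enumerate}[label=\normalfont(\roman*)]
\item If $\|q\| \geq 2$, then $H_{p,q}$ has corank $2$.
\item If $\|q\| \geq 25$, then every homomorphism from $G_{p,q}$ to a free group kills $u$, and $G_{p,q}$ has corank $3$.
\end{enumerate}
\end{proposition}

As $u \neq 1$ in $G_{p,q}$, statement (ii) implies that this group is not residually free. The classical fact (F3) will suffice for (i). For (ii), and for the existence of test pairs, we need estimates on products of powers and commutators.

\subsection{Powers and commutators in free groups}

A function $\phi \colon F \to \mathbb{R}$ is a \emph{quasimorphism of defect at most $D$} if $|\phi(xx') - \phi(x) - \phi(x')| \leq D$ for all $x, x' \in F$. It is \emph{homogeneous} if $\phi(x^m) = m\phi(x)$ for all $x \in F$ and $m \in \Z$, and it is then constant on conjugacy classes. If $\psi$ has defect at most $D$, then its homogenization $x \mapsto \lim_{m \to \infty} \psi(x^m)/m$ exists and is a homogeneous quasimorphism of defect at most $2D$; see \cite[Chapter~2]{Cal}. If $\phi$ is homogeneous of defect at most $D$, then writing $[c,d] = c \cdot dc^{-1}d^{-1}$ shows that
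\begin{equation}\label{Eq:commutator}
|\phi([c,d])| \leq D .
\end{equation}

Fix a basis of the free group $F$, and let $\ell(x)$ be the length of a cyclically reduced conjugate of $x$. The next lemma uses the counting functions of Brooks \cite{Bro}. Sharper estimates of a similar kind are due to Duncan \& Howie \cite{DH} and Tao \cite{Tao}; we have made no attempt to optimize the constants.

\begin{lemma}\label{Lem:quasi}
For every indivisible $g \in F$ there is a homogeneous quasimorphism $\phi_g$ of defect at most $12$ such that $\phi_g(g) = 1$, and $\phi_g(h) = 0$ whenever $\ell(h) \leq \ell(g)$ and $h$ is not conjugate to $g^{\pm 1}$.
\end{lemma}
\begin{proof}
We may assume that $g$ is a cyclically reduced word, of length $\ell$ say. Let $W$ be the word $g^2$. We claim that $W$ has no period $k$ with $0 < k < \ell$. Indeed, by the theorem of Fine \& Wilf \cite{FW}, a word of length at least $k + \ell$ with periods $k$ and $\ell$ has period $\gcd(k,\ell)$, and this would make $g$ a proper power. In particular, two distinct occurrences of $W$ in a word begin at least $\ell$ letters apart.

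Let $C(x)$ be the number of occurrences of $W$ in the reduced word $x$, overlaps allowed, and put $\psi(x) = C(x) - C(x^{-1})$. Suppose that there is no cancellation in the product $xx'$. An occurrence of $W$ which crosses the junction begins at one of $2\ell - 1$ consecutive positions, so there are at most two such occurrences. Hence $0 \leq C(xx') - C(x) - C(x') \leq 2$. The same holds for the inverses, and therefore $|\psi(xx') - \psi(x) - \psi(x')| \leq 2$. For arbitrary $x$ and $x'$, write $x = x_0 s$ and $x' = s^{-1}x_0'$, where these two products and $x_0x_0'$ involve no cancellation. Three applications of the estimate, together with $\psi(s^{-1}) = -\psi(s)$, show that $\psi$ has defect at most $6$. Let $\phi_g$ be its homogenization.

Suppose that $W$ occurs in a positive power of a cyclically reduced word $h$ of length at most $\ell$. Then $W$ has period $\ell(h)$, so $\ell(h) = \ell$ by the claim, and $g$ is a cyclic permutation of $h$. Applying this to $h$ and to $h^{-1}$ gives the last assertion of the lemma. Applying it to $g^{-1}$, which is not conjugate to $g$, gives $C(g^{-m}) = 0$ for $m \geq 1$. Since $C(g^m) = m-1$, we get $\phi_g(g) = 1$.
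\end{proof}

\begin{lemma}\label{Lem:equation}
Let $p \geq 25$, and suppose that $g^m = y^p[c,d]$ in a free group, where $g$ is indivisible. Then $\|m\| \leq 24$.
\end{lemma}
\begin{proof}
By \eqref{Eq:commutator}, every homogeneous quasimorphism $\phi$ of defect at most $12$ satisfies
\begin{equation}\label{Eq:inequality}
|m\,\phi(g) - p\,\phi(y)| \leq 24 .
\end{equation}
If $y$ is conjugate to $g^k$ for some $k \in \Z$, possibly zero, then taking $\phi = \phi_g$ gives $|m - pk| \leq 24$. Otherwise $y = h^k$, where $k \geq 1$ and $h$ is indivisible and not conjugate to $g^{\pm 1}$. If $\ell(h) \leq \ell(g)$, then $\phi_g(y) = 0$, and \eqref{Eq:inequality} gives $|m| \leq 24$. If $\ell(h) > \ell(g)$, then $\phi_h(g) = 0$, and \eqref{Eq:inequality} with $\phi = \phi_h$ gives $pk \leq 24$, which is impossible.
\end{proof}

\subsection{Test pairs}

Words which vanish only on commuting tuples were constructed, with much stronger properties, by Ivanov \cite{Iva} and Lee \cite{Lee}. The weak form that we need follows quickly from Lemma~\ref{Lem:quasi}.

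\begin{lemma}\label{Lem:test-pairs}
For every $n \geq 2$ there is a test pair in $F_n$.
\end{lemma}
\begin{proof}
List the commutators $[x_i,x_j]$ with $i<j$ as $\kappa_1, \dots, \kappa_m$, and put
\[
\tau_n(x_1, \dots, x_n) = \kappa_1^{25} \, \kappa_2^{25^2} \cdots \kappa_m^{25^m} \in [F_n,F_n].
\]
Let $f \colon F_n \to F$ be a homomorphism to a free group, with non-cyclic image. We claim that $f(\tau_n) \neq 1$. The image is non-abelian, so there is a largest $j$ with $f(\kappa_j) \neq 1$. Write $f(\kappa_j) = g^k$ with $g$ indivisible and $k \geq 1$. If $f(\tau_n) = 1$, then $g^{-25^j k}$ is a product of $S = \sum_{1 \leq i < j} 25^i$ commutators. Applying $\phi_g$ and using \eqref{Eq:commutator}, we obtain $25^j k \leq 24 S = 25^j - 25$. This is absurd, and the claim follows.

Now define
\[
\alpha = \tau_n(x_1, \dots, x_n), \qquad \beta = \tau_{n+1}\big(\alpha, \; x_1\alpha x_1^{-1}, \; \dots, \; x_n \alpha x_n^{-1}\big),
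\]
and let $f$ be as above. By the claim, $f(\alpha) \neq 1$. The centralizer of $f(\alpha)$ is cyclic, so it omits some $f(x_i)$. By malnormality, $f(\alpha)$ does not commute with $f(x_i\alpha x_i^{-1})$. The claim, applied to $\tau_{n+1}$, now gives $f(\beta) \neq 1$.

By (F4) there is a $k \geq 1$ with $f(\alpha) \in \gamma_k(F) \setminus \gamma_{k+1}(F)$. All conjugates of $f(\alpha)$ lie in $\gamma_k(F)$, so $f(\beta) \in [\gamma_k(F), \gamma_k(F)] \leq \gamma_{k+1}(F)$. If $f(\alpha)$ and $f(\beta)$ commuted, then some non-zero power of $f(\alpha)$ would be a power of $f(\beta)$, and would lie in $\gamma_{k+1}(F)$. But $\gamma_k(F)/\gamma_{k+1}(F)$ is torsion-free. Hence $(\alpha,\beta)$ is a test pair.
\end{proof}

\subsection{Proof of Proposition~\ref{Prop:few}}

In both parts, given a homomorphism $f$ to a free group, we write $\bar{x} = f(x)$.

We begin with (i), where $u = \alpha^p\beta^p$. Let $f \colon H_{p,q} \to F$ be a surjection onto a free group, and suppose that $f(F_n)$ is not cyclic. Then $\bar\alpha$ and $\bar\beta$ do not commute, so $g = \bar\alpha^p \bar\beta^p$ is indivisible by (F3). As $\bar{w}$ commutes with $g$, we have $\bar{w} = g^k$ for some $k \in \Z$, and the second defining relation becomes
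\[
g^{q+pk} = \bar{y}^p \bar{z}^p .
\]
Here $|q+pk| \geq \|q\| \geq 2$. By (F3) and (F1), both $\bar{y}$ and $\bar{z}$ are powers of $g$. Comparing exponents shows that $p$ divides $q$, a contradiction.

Hence $f(F_n)$ is cyclic. Put $h = \bar\alpha\bar\beta$, so that $\bar{u} = h^p$. The element $\bar{w}$ commutes with $h^p$, and hence with $h$. Therefore $(h^q \bar{w})^p = \bar{y}^p\bar{z}^p$, and by (F3) the elements $h^q\bar{w}$, $\bar{y}$ and $\bar{z}$ lie in a cyclic subgroup $C$. Then $F$ is generated by the two cyclic groups $f(F_n)$ and $C$, and has rank at most $2$. To see that this rank is attained, map $F_n$ onto the first factor of $\Z \ast \Z$ in a way that kills $u$, which is possible since $n \geq 2$. Then send $w$ and $y$ to a generator of the second factor, and send $z$ to $1$. This proves (i).

\medskip

We turn to (ii), where $u = [\alpha,\beta]$. The hypothesis implies $p \geq 50$. Let $f \colon G_{p,q} \to F$ be a homomorphism to a free group, and suppose that $g = \bar{u}$ is non-trivial. Then $g$ is indivisible by (F2), so $\bar{w} = g^k$ for some $k \in \Z$, and
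\[
g^{q+pk} = \bar{y}^p[\bar{c},\bar{d}] .
\]
Lemma~\ref{Lem:equation} gives $\|q\| = \|q+pk\| \leq 24$, contrary to the hypothesis. Thus $\bar{u} = 1$.

Since $(\alpha,\beta)$ is a test pair, it follows that $f(F_n)$ is cyclic. To bound the corank by $3$, it therefore suffices to show that the free group $R = \langle \bar{w}, \bar{y}, \bar{c}, \bar{d} \rangle$ has rank at most $2$. In $R$ we have the relation
\begin{equation}\label{Eq:residual}
\bar{w}^p = \bar{y}^p[\bar{c},\bar{d}] .
\end{equation}
As $R^{\mathrm{ab}}$ is torsion-free, this gives $\bar{w} = \bar{y}\kappa$ for some $\kappa \in \gamma_2(R)$. So $R^{\mathrm{ab}}$ is generated by the images of $\bar{y}$, $\bar{c}$ and $\bar{d}$. If $R$ had rank $3$, these images would form a basis, and by (F4) the image of $[\bar{c},\bar{d}]$ would be part of a basis of $\gamma_2(R)/\gamma_3(R)$. But $\kappa$ is central modulo $\gamma_3(R)$, so \eqref{Eq:residual} gives $[\bar{c},\bar{d}] \equiv \kappa^p$ modulo $\gamma_3(R)$, a contradiction.

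Finally, we obtain a surjection $G_{p,q} \to \Z \ast \Z \ast \Z$ by mapping $F_n$ onto the first factor, $w$ and $y$ to a generator of the second, $c$ to a generator of the third, and $d$ to $1$. So the corank is exactly $3$. This proves Proposition~\ref{Prop:few}, and with it the Theorem. \qed

\end{document}
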